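# The Exact Criterion for Equivalence of the Massive Vector Meson and Higgs Models on a Manifold with Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantize the massive vector meson model and the Higgs model in the London limit on an arbitrary compact Riemannian manifold with boundary, of dimension at least two. The boundary conditions involve a parameter $\lambda\ge0$ for the vector potential and a parameter $\mu\ge0$ for the Higgs phase. We prove that the Higgs model is equivalent to a massive vector meson model if and only if $\mu=0$. In that case the equivalence is local and holds for every $\lambda$, which corrects the criterion $\lambda=\mu=0$ proposed by Chandar and Ercolessi for a disc. For $\mu>0$, no choice of the vector meson's mass and of its parameter $\lambda$ reproduces even the energy levels of the Higgs model. We also determine the edge states that appear below the mass gap.

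## 1. Introduction

A photon can be made massive by writing a mass term into the action, which gives the massive vector meson (Proca) model. It can also be coupled to a charged condensate. If the modulus of the condensate is frozen (the London limit), only its phase survives and the theory takes Stueckelberg's form [2]. In infinite space a gauge transformation removes the phase and the two descriptions agree. In a bounded sample this step can fail, because the Gauss law generates only gauge transformations that vanish on the boundary.

Chandar and Ercolessi [1] studied this question on a disc. They introduced boundary conditions (BC's) with a parameter $\lambda$ for the vector potential, as in [3], and a parameter $\mu$ for the phase. They concluded that the models agree only for $\lambda=\mu=0$. Two cases were left unsolved. For $\lambda>0$ they obtained a vector meson Hamiltonian that they could not diagonalize. For $\mu>0$ they observed that the harmonic modes disappear, but did not find the spectrum.

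Several later works treat related boundary problems. Barbero et al. [4] derived the $\lambda$ condition from a boundary term in Maxwell–Chern–Simons theory, used the Hodge–Morrey decomposition, and solved the pure Maxwell case. Asorey et al. [5] proved stability bounds for Robin conditions. Edge modes of the Proca and Maxwell fields were studied in [6,7], and Robin-type edge dynamics and its link with the Stueckelberg action in [8]. To our knowledge, the equivalence question of [1] has not been settled.

We settle it here on every compact manifold with boundary. The models are equivalent exactly when $\mu=0$, whatever the value of $\lambda$. The inequivalence for $\mu>0$ persists even if the mass and the parameter $\lambda$ of the vector meson are adjusted freely.

In Section 2 we diagonalize the vector meson Hamiltonian for all $\lambda$ and find the growth of its spectrum. In Section 3 we treat the Higgs model. We construct the equivalence for $\mu=0$, find the edge states for $\mu>0$, and prove the spectral estimate that separates the models. In Section 4 we compare the two theories and state the criterion as a theorem.

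## 2. The Massive Vector Meson Model

Let space be a smooth, compact, connected, oriented Riemannian manifold $M$ of dimension $D\ge2$, with nonempty boundary $\Sigma$. We write $\|\cdot\|$ and $\|\cdot\|_\Sigma$ for the $L^2$ norms, $\delta$ for the codifferential, and $\Delta=\delta d\geq 0$ for the scalar Laplacian. The tangential and outward normal parts of a one-form on $\Sigma$ are $A_\parallel$ and $A_\perp$. The coupling constant is absorbed in the fields, and $m>0$ is the mass.

After the second class constraints are eliminated, the Hamiltonian is

$$
H_P=\tfrac12\big(\|\Pi\|^2+m^{-2}\|\delta\Pi\|^2\big)+\tfrac12\big(\ell_\lambda(A)+m^2\|A\|^2\big),\qquad
\ell_\lambda(A)=\|dA\|^2+\lambda\|A_\parallel\|_\Sigma^2 . \tag{2.1}
$$

Each quadratic form is taken on all square integrable fields for which it is finite. The resulting BC's are $\iota_\perp dA+\lambda A_\parallel=0$ and $\delta\Pi|_\Sigma=0$. On a disc this is the model of [1], whose modes satisfy both conditions.

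The square integrable one-forms have the orthogonal decomposition $\mathcal E\oplus\mathcal B\oplus\mathcal C$, where

$$
\mathcal E=dH^1_0(M),\qquad \mathcal B=\{d\eta:\ \eta\in H^1(M),\ \Delta\eta=0\},\qquad \mathcal C=\{C:\ \delta C=0,\ C_\perp=0\}.
$$

The space $\mathcal W=\mathcal B\oplus\mathcal C$ consists of all coclosed forms. For $u\in H_0^1$, both $d(du)$ and $(du)_\parallel$ vanish. Hence

$$
\ell_\lambda(du+W)=\ell_\lambda(W),\qquad \delta(du+W)=\Delta u\qquad (u\in H^1_0,\ W\in\mathcal W). \tag{2.2}
$$

Let $L_\lambda$ be the self-adjoint operator of the form $\ell_\lambda$ on $\mathcal W$, and $L_{\mathcal C}$ that of $\|dC\|^2$ on $\mathcal C$. Let $\Delta_\mu$ be the scalar Laplacian with BC $f+\mu\,\partial_\perp f=0$, so that $\Delta_0$ is the Dirichlet Laplacian.

For $s\ge0$, let $\Lambda(s)$ be the Dirichlet-to-Neumann map of $\Delta+s$, with eigenvalues $\sigma_0(s)\le\sigma_1(s)\le\cdots$. We abbreviate $\Lambda=\Lambda(0)$ and $\sigma_j=\sigma_j(0)$, so that $0=\sigma_0<\sigma_1$. If $d\eta\in\mathcal B$ and $\varphi=\eta|_\Sigma$, then $\|d\eta\|^2=\langle\varphi,\Lambda\varphi\rangle_\Sigma$ and $(d\eta)_\perp=\Lambda\varphi$.

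We write $N(T;E)$ for the number of eigenvalues of $T$ not exceeding $E$. We set $w_k=(2\pi)^{-k}\,\mathrm{vol}(\text{unit ball of }\mathbb R^k)$. Three standard results will be used.

**(a)** If $C\in\mathcal C$ and $dC\in L^2$, then $C\in H^1$ (Gaffney's inequality [10]). By the trace theorem, $\|C\|_\Sigma^2\le\epsilon\|dC\|^2+c_\epsilon\|C\|^2$ for every $\epsilon>0$.

**(b)** The operator $\Lambda(s)-\sqrt{\Delta_\Sigma}$ is bounded on $L^2(\Sigma)$, and $N(\Lambda(s);E)\sim w_{D-1}|\Sigma|E^{D-1}$ [10,11].

**(c)** One has $N(\Delta_\mu;E)\sim w_D|M|E^{D/2}$ and $N(L_{\mathcal C};E)\sim(D-1)w_D|M|E^{D/2}$. The second law is that of the Hodge Laplacian with absolute BC's, after removal of the exact modes. For $D=2$ and $\mu>0$, as $t\to0$ [12],

$$
\mathrm{Tr}\,e^{-t\Delta_\mu}-\mathrm{Tr}\,e^{-t\Delta_0}=\frac{|\Sigma|}{4\sqrt{\pi t}}+O(1). \tag{2.3}
$$

For $\lambda=0$, the operator $L_0$ vanishes on the infinite-dimensional space $\mathcal B$ and equals $L_{\mathcal C}$ on $\mathcal C$.

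For $\lambda>0$, write $W=C+d\eta$ with $\varphi=\eta|_\Sigma$ of mean zero. Then $W_\parallel=C_\parallel+d_\Sigma\varphi$. By (b), $\|W_\parallel\|_\Sigma$ differs from $\|\Lambda\varphi\|_\Sigma$ by at most $\|C\|_\Sigma+c\|\varphi\|_\Sigma$. Also $\|\varphi\|_\Sigma^2\le\|d\eta\|^2/\sigma_1$. Using (a), we obtain for every $\epsilon\in(0,1)$

$$
(1-\epsilon)\tilde\ell(W)-c_\epsilon\|W\|^2\le\ell_\lambda(W)\le(1+\epsilon)\tilde\ell(W)+c_\epsilon\|W\|^2,\qquad
\tilde\ell(W)=\|dC\|^2+\lambda\|\Lambda\varphi\|_\Sigma^2 . \tag{2.4}
$$

The eigenvalues of $\tilde\ell$ are those of $L_{\mathcal C}$ together with $\lambda\sigma_j$, $j\ge1$. By the min-max principle, $L_\lambda$ has discrete spectrum. Its leading counting asymptotics are those of $\tilde\ell$. For the mass-independent operator $S_\lambda=\Delta_0\oplus L_\lambda$ this gives

$$
N(S_\lambda;E)\sim\gamma(\lambda)E^{D-1},\qquad
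\gamma(\lambda)=\begin{cases}\dfrac{|M|}{2\pi}+\dfrac{|\Sigma|}{\pi\lambda},&D=2,\\[2mm] w_{D-1}|\Sigma|\,\lambda^{1-D},&D\ge3.\end{cases} \tag{2.5}
$$

Surface modes thus contribute at leading order for $D=2$ and dominate for $D\ge3$. The same order of growth is known for the scalar Laplacian with an eigenvalue-dependent BC [9]. We shall use the fact that $\gamma$ is strictly decreasing.

We can now quantize for any $\lambda\geq0$. Let $u_i$ and $W_j$ be orthonormal eigenbases of $\Delta_0$ and $L_\lambda$, with eigenvalues $\alpha_i$ and $\beta_j$. Expand $A$ and $\Pi$ in the basis $(du_i/\sqrt{\alpha_i},\,W_j)$. By (2.2),

$$
H_P=\tfrac12\sum_i\Big[\big(1+\tfrac{\alpha_i}{m^2}\big)p_i^2+m^2x_i^2\Big]+\tfrac12\sum_j\Big[\tilde p_j^2+(\beta_j+m^2)\tilde x_j^2\Big]. \tag{2.6}
$$

The normal ordered Hamiltonian is therefore $\sum_j\omega_ja_j^\dagger a_j$, with

$$
\omega_j^2=\tau_j+m^2,\qquad \{\tau_j\}=\text{eigenvalues of }S_\lambda . \tag{2.7}
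$$

For $\lambda=0$ the lowest frequency is $m$, and it is infinitely degenerate.

Equation (2.6) shows that the non-diagonal Hamiltonian at the end of Section 2 of [1] is incorrect. The exact modes used there are the $du_i$. They do not depend on $\lambda$ and satisfy $d\delta(du_i)=\alpha_i\,du_i$. The remaining modes are coclosed, so $d\delta$ annihilates them. No off-diagonal term arises.

The model (2.1) also admits a second boundary parameter, not considered in [1]. One may add $\tfrac12\nu m^{-2}\|\Pi_\perp\|_\Sigma^2$ with $\nu\ge0$. Since $\nu$ might be expected to imitate the Higgs parameter $\mu$, we record two of its properties.

First, for $D=2$ the canonical transformation

$$
(A,\Pi)\mapsto(m^{-1}{*\Pi},\,-m\,{*A}) \tag{2.8}
$$

exchanges the models $(\lambda,\nu)$ and $(\nu,\lambda)$. This follows by substitution, since $*$ exchanges curl with divergence and tangential with normal components.

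Second, suppose $\lambda,\nu>0$, and write the Hamiltonian as $\frac12K(\Pi)+\frac12V(A)$. Let $\varphi_\Pi$ and $\varphi_A$ be the boundary potentials of the $\mathcal B$ components. If $du$ is the $\mathcal E$ component of $\Pi$, then $\Pi_\perp=\partial_\perp u+\Lambda\varphi_\Pi$. Elliptic regularity gives $\|\partial_\perp u\|_\Sigma\le c\|\delta\Pi\|$, so $\|\Lambda\varphi_\Pi\|_\Sigma^2\le cK(\Pi)$. By (2.4), also $\|\Lambda\varphi_A\|_\Sigma^2\le cV(A)$. Hence

$$
\begin{aligned}
K(\Pi)&\ge(1-\epsilon)\big(\|\Pi\|^2+m^{-2}\|\delta\Pi\|^2\big)+\tfrac{\epsilon}{c}\|\Lambda\varphi_\Pi\|_\Sigma^2,\\
V(A)&\ge(1-\epsilon)\big(\|dA\|^2+m^2\|A\|^2\big)+\tfrac{\epsilon}{c}\|\Lambda\varphi_A\|_\Sigma^2 .
\end{aligned}
$$

The numbers $\omega_j^{-2}$ are the eigenvalues of $K^{-1/2}V^{-1}K^{-1/2}$, and equally of $V^{-1/2}K^{-1}V^{-1/2}$. So the frequencies increase with each form.

The two lower bounds are diagonal in a common basis. Their squared frequencies are the eigenvalues of $(1-\epsilon)^2(\Delta_0\oplus L_{\mathcal C}+m^2)$, together with a sequence bounded below by $(\epsilon\sigma_j/c)^2$, $j\geq1$. The spectrum is therefore discrete. Using (b) and (c) and letting $\epsilon\to0$, we find

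$$
\limsup_{E\to\infty}E^{-D/2}\,\#\{j:\omega_j^2\le E\}\le D\,w_D|M|\qquad(\lambda,\nu>0). \tag{2.9}
$$

## 3. The Higgs Model

Let $f$ be the rescaled phase of the Higgs field, taken real-valued as in [1], and let $P$ be its momentum. The Hamiltonian is

$$
H_H=\tfrac12\big(\|P\|^2+\|\Pi\|^2\big)+\tfrac12q(f,A),\qquad
q(f,A)=\ell_\lambda(A)+\|df-mA\|^2+\mu^{-1}\|f\|_\Sigma^2 . \tag{3.1}
$$

For $\mu=0$ the last term is replaced by the condition $f|_\Sigma=0$. The resulting BC's are those of [1]:

$$
\iota_\perp dA+\lambda A_\parallel=0,\qquad f+\mu\,(df-mA)_\perp=0 . \tag{3.2}
$$

The Gauss law $mP+\delta\Pi=0$ generates the transformations $(f,A)\mapsto(f+mu,\,A+du)$ with $u\in H_0^1$. They leave $q$ invariant.

Each gauge orbit contains exactly one pair $(g,W)$ with $W\in\mathcal W$. The kinetic term induces the quotient norm on the orbits,

$$
|(g,W)|^2=\min_{u\in H^1_0}\big(\|g+mu\|^2+\|W+du\|^2\big)=\langle g,Gg\rangle+\|W\|^2,\qquad G=1-m^2(\Delta_0+m^2)^{-1}. \tag{3.3}
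$$

The squared physical frequencies form the spectrum of the operator $T$ of the closed form $q(g,W)$ in this norm. Equivalently, $T$ is the operator of $q(f,A)$ on the orthogonal complement of the gauge directions.

The operator $T$ has no kernel. Indeed, $q=0$ forces $g\in H_0^1$ and $dg=mW$, and $\mathcal E\perp\mathcal W$ then gives $g=W=0$. We shall see that $T$ always has an eigenbasis, so the quantum Hamiltonian is again $\sum_j\omega_ja_j^\dagger a_j$.

We begin with $\mu=0$. Now $g\in H^1_0$, so $\|dg-mW\|^2=\|dg\|^2+m^2\|W\|^2$. Since $G^{-1}\Delta_0=\Delta_0+m^2$, we get $T=S_\lambda+m^2$, in agreement with (2.7).

The equivalence is in fact local. Define the gauge invariant field

$$
A_P=A-m^{-1}df . \tag{3.4}
$$

Because $f|_\Sigma=0$, we have $\ell_\lambda(A_P)=\ell_\lambda(A)$. The Gauss law gives $\|P\|^2=m^{-2}\|\delta\Pi\|^2$. Thus $H_H=H_P(A_P,\Pi)$. Integration by parts produces no boundary term, and gives

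$$
\langle\Pi,\dot A\rangle+\langle P,\dot f\rangle=\langle\Pi,\dot A_P\rangle+m^{-1}\langle mP+\delta\Pi,\dot f\rangle=\langle\Pi,\dot A_P\rangle .
$$

The inverse map is $f=0$, $A=A_P$, $P=-\delta\Pi/m$. Hence *for $\mu=0$ and every $\lambda\ge0$, (3.4) is a local canonical transformation of the reduced Higgs model onto the vector meson model.*

We turn to $\mu>0$, first with $\lambda=0$. The $\mathcal C$ component of $A$ decouples and contributes $L_{\mathcal C}+m^2$. For the remaining component $A\in dH^1$, put $s=m^2-\omega^2$. For $\omega^2\ne0,m^2$, completing the square gives

$$
q-\omega^2\big(\|f\|^2+\|A\|^2\big)=s\Big\|A-\frac ms\,df\Big\|^2-\frac{\omega^2}{s}\Big[\|df\|^2+s\|f\|^2-\frac{s}{\mu\omega^2}\|f\|_\Sigma^2\Big].
$$

The bracket is the squared $H^1$ norm plus a compact form. By the Fredholm alternative, the spectrum outside $\{0,m^2\}$ consists of isolated eigenvalues of finite multiplicity. The spectrum of $T$ is thus countable, and $T$ has an eigenbasis.

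For $0<\omega<m$, the bracket has a kernel exactly when $s/(\mu\omega^2)$ is an eigenvalue of $\Lambda(s)$. The frequencies below $m$ are therefore the solutions of

$$
\omega^2=\frac{m^2}{1+\mu\,\sigma_j(m^2-\omega^2)},\qquad j=0,1,2,\dots \tag{3.5}
$$

Write this equation as $s/\sigma_j(s)=\mu(m^2-s)$. The number $\sigma_j(s)/s$ is a min-max value of $(s^{-1}\|df\|^2+\|f\|^2)/\|f\|_\Sigma^2$. So the left side is continuous and nondecreasing in $s$. For $j\ge1$ it tends to zero as $s\to0$. Hence there is exactly one solution for each $j\ge1$, and at most one for $j=0$.

Since $\sigma_j(0)\le\sigma_j(s)\le\sigma_j(m^2)$, (b) shows that these solutions satisfy

$$
\omega_j^2\sim\frac{m^2}{\mu}\Big(\frac{w_{D-1}|\Sigma|}{j}\Big)^{1/(D-1)}\longrightarrow0 . \tag{3.6}
$$

Thus *for $\lambda=0$ and any $\mu>0$, the Higgs model has no mass gap.*

The remaining case is $\lambda,\mu>0$. Let $\rho_i$ be the eigenvalues of the form $q(g,0)$ in the norm $\langle g,Gg\rangle^{1/2}$, and let $\alpha_i^\mu$ be those of $\Delta_\mu$. As forms, $\Delta_\mu\le\Delta_0$, so

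$$
\Delta_\mu(\Delta_\mu+m^2)^{-1}\le G\le1 .
$$

The min-max principle then gives

$$
\alpha_i^\mu\le\rho_i\le\alpha_i^\mu+m^2 . \tag{3.7}
$$

The only term of $q$ that couples $g$ and $W$ is $-2m\langle dg,W\rangle$. It is bounded in modulus by $\epsilon\|dg\|^2+m^2\epsilon^{-1}\|W\|^2$. Consequently $T$ has discrete spectrum $0<\omega_1^2\le\omega_2^2\le\cdots$, and

$$
N(T;E)\sim\gamma(\lambda)E^{D-1}. \tag{3.8}
$$

The leading density of states does not detect $\mu$, so a finer estimate is needed. Order the eigenvalues $\tau_j$ of $S_\lambda$ increasingly. For $\mu=0$ we found $\omega_j^2-\tau_j=m^2$ for every $j$. We shall prove that, in contrast,

$$
\inf_j\,(\omega_j^2-\tau_j)\le0\qquad\text{for all }\lambda,\mu>0. \tag{3.9}
$$

Consider $D=2$ first. For any orthonormal family $e_k$ in the form domain, Jensen's inequality gives $\mathrm{Tr}\,e^{-tT}\ge\sum_ke^{-tq(e_k)}$. Take the vectors $(0,W_j)$, for which $q=\beta_j+m^2$, together with the normalized eigenvectors $(g_i,0)$ belonging to the $\rho_i$.

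Put $Z(t)=\mathrm{Tr}\,e^{-tS_\lambda}$, which is $O(1/t)$ by (2.5). From (3.7) and (2.3),

$$
\mathrm{Tr}\,e^{-tT}\ge e^{-tm^2}\big(Z(t)+\mathrm{Tr}\,e^{-t\Delta_\mu}-\mathrm{Tr}\,e^{-t\Delta_0}\big)=Z(t)+\frac{|\Sigma|}{4\sqrt{\pi t}}+O(1).
$$

If $\omega_j^2\ge\tau_j-c$ held for all $j$, we would have $\mathrm{Tr}\,e^{-tT}\le e^{tc}Z(t)=Z(t)+O(1)$. This contradicts the last inequality. So for $D=2$ the infimum in (3.9) is $-\infty$.

For $D\ge3$ we use trial states in which the phase cancels the mass term of almost every surface mode. Fix $\epsilon>0$ and a large $E$. Let $X$ be the span of the vectors $(u_i,0)$ with $\alpha_i\le E$ and $(0,W_j)$ with $\beta_j\le E$. Its dimension is $N_E=N(S_\lambda;E)$.

Let $Y\subset\mathcal B$ consist of the forms $d\eta$ whose harmonic potential can be chosen so that:

1. $\eta|_\Sigma$ is orthogonal to all eigenfunctions of $\Lambda$ with $\sigma_k\le1/\epsilon$;
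2. $\eta$ is orthogonal in $L^2(M)$ to all $u_i$ with $\alpha_i\le E$.

The first condition fixes the additive constant in $\eta$ and implies $\|\eta\|_\Sigma^2\le\epsilon\|d\eta\|^2$. The codimension of $Y$ in $\mathcal B$ is at most $N(\Lambda;1/\epsilon)+N(\Delta_0;E)$.

For $W\in\mathcal W$, let $d\eta_W$ be its orthogonal projection onto $Y$. Define a linear map on $X$ by

$$
\Phi(g,W)=(g+m\eta_W,\;W).
$$

The image lies in the form domain because $\mu>0$. The function $Gg$ is a combination of the $u_i$ with $\alpha_i\le E$, so the second condition gives $\langle Gg,\eta_W\rangle=0$. Hence $|\Phi x|\ge|x|$ for all $x\in X$. Moreover, $g|_\Sigma=0$ and $dg\perp\mathcal W$, so

$$
q(\Phi(g,W))=\|dg\|^2+\ell_\lambda(W)+m^2\|W-d\eta_W\|^2+\frac{m^2}{\mu}\|\eta_W\|_\Sigma^2 .
$$

By the min-max principle, $\omega_j^2$ is at most the $j$-th eigenvalue of $q\circ\Phi$ on $X$, for $j\le N_E$. Sum these inequalities and evaluate the trace in the given basis of $X$, normalized by (3.3). Each $u_i$ contributes $\alpha_i+m^2$, and we obtain

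$$
\sum_{j\le N_E}(\omega_j^2-\tau_j)\le m^2N(\Delta_0;E)+m^2\sum_{\beta_j\le E}\|W_j-d\eta_{W_j}\|^2+\frac{m^2\epsilon}{\mu}N_E . \tag{3.10}
$$

The vector $W_j-d\eta_{W_j}$ has three mutually orthogonal parts:

- its part in $\mathcal B\ominus Y$;
- its part in the spectral subspace $L_{\mathcal C}\le E/\epsilon$;
- its part in the spectral subspace $L_{\mathcal C}>E/\epsilon$.

By Bessel's inequality, the squared norms of the first two parts, summed over $j$, are bounded by the dimensions of these subspaces. The third part has squared norm at most $(\epsilon/E)\|dW_j\|^2\le\epsilon$. Therefore

$$
\sum_{\beta_j\le E}\|W_j-d\eta_{W_j}\|^2\le N(\Lambda;1/\epsilon)+N(\Delta_0;E)+N(L_{\mathcal C};E/\epsilon)+\epsilon N_E .
$$

For fixed $\epsilon$, the first three terms are $O(E^{D/2})$. This is $o(N_E)$, because $N_E\sim\gamma(\lambda)E^{D-1}$ and $D\ge3$. Divide (3.10) by $N_E$, let $E\to\infty$, and then let $\epsilon\to0$. The result is

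$$
\limsup_{E\to\infty}\frac1{N_E}\sum_{j\le N_E}(\omega_j^2-\tau_j)\le0 ,
$$

which completes the proof of (3.9).

We close this section by solving the model on a disc of radius $R$. An eigenvector with $\omega\ne0$ is orthogonal to the gauge directions, so $mf+\delta A=0$. Its equation then becomes $(d\delta+\delta d)A=\kappa^2A$, with $\kappa^2=\omega^2-m^2$.

For $\kappa\ne0$, $A$ is determined by $\delta A$ and $*dA$, which both solve the Helmholtz equation. In the sector of angular momentum $n$, the regular solutions are therefore

$$
A_r=\partial_ru+r^{-1}\partial_\theta v,\quad A_\theta=r^{-1}\partial_\theta u-\partial_rv,\quad f=-\kappa^2u/m,\qquad (u,v)=(a,b)\,J_n(\kappa r)e^{in\theta},
$$

where the components refer to unit vectors. With $J=J_n(\kappa R)$ and $J'=J_n'(\kappa R)$, the BC's (3.2) read

$$
i\lambda\frac nRJ\,a+(\kappa^2J-\lambda\kappa J')\,b=0,\qquad
(\kappa^2J+\mu\omega^2\kappa J')\,a+i\mu m^2\frac nRJ\,b=0 .
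$$

For all $\lambda,\mu\ge0$, the frequencies $\omega\neq m$ are thus exactly the positive roots, other than $m$, of

$$
(\kappa^2J+\mu\omega^2\kappa J')(\kappa^2J-\lambda\kappa J')+\lambda\mu m^2\frac{n^2}{R^2}J^2=0 . \tag{3.11}
$$

At $\mu=0$ this factorizes into the two families of (2.6).

We can also count the modes below $m$ when $\lambda,\mu>0$. In each angular sector, the condition $g|_\Sigma=0$ defines a subspace of codimension one on which $q\ge m^2|\cdot|^2$. Each sector therefore has at most one such mode.

Put $\kappa=iy$ with $0<y\le m$, and let $\mathcal N=yI_n'(yR)/I_n(yR)$. Equation (3.11) becomes

$$
\frac1\mu=h_n(y):=\frac1{y^2}\Big[(m^2-y^2)\mathcal N-\frac{\lambda m^2n^2}{R^2(y^2+\lambda\mathcal N)}\Big].
$$

The function $h_n$ is continuous and $h_n(m)\le0$. By the preceding remark, it takes each positive value at most once. It is therefore strictly decreasing wherever it is positive, and its positive values fill the interval $(0,h_n(0^+))$, which may be empty.

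The limit $h_n(0^+)$ follows from $\mathcal N=|n|/R+y^2R/(2|n|+2)+O(y^4)$. We conclude that *sector $n$ contains a mode with $\omega<m$, necessarily unique, if and only if*

$$
\frac1\mu<\frac{m^2}{\lambda}+\frac{m^2R}{|n|+1}-\frac{|n|}{R}\quad(n\ne0),\qquad\qquad \frac1\mu<\frac{m^2R}{2}\quad(n=0). \tag{3.12}
$$

## 4. Conclusions

Call two models *equivalent* if their normal ordered Hamiltonians on Fock space are unitarily equivalent. This asks only that the energy levels and their multiplicities agree. No locality or correspondence of fields is required.

Suppose that two models have positive frequencies tending to infinity. They are then equivalent only if their ordered lists of frequencies coincide. To see this, let $\omega_j<\omega_j'$ be the first difference between the lists. In the second model, states of energy $\omega_j$ use only the first $j-1$ oscillators. The first model has all these states and at least one more.

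Consider the Higgs model with parameters $(m,\lambda,\mu)$ and the vector meson model (2.1) with parameters $(m',\lambda')$, on the same manifold. Suppose they are equivalent. There are three cases.

If $\lambda=0$ and $\mu>0$, the Higgs model is gapless by (3.6). The vector meson model has a gap of at least $m'$, so this case cannot occur.

If $\lambda=\mu=0$, the first excited Higgs level is $m$ and is infinitely degenerate. All vector meson levels have finite multiplicity when $\lambda'>0$. Hence $\lambda'=0$, and then $m'=m$.

If $\lambda>0$, all Higgs levels have finite multiplicity, so $\lambda'>0$ and the frequencies coincide. The growth laws (2.5) and (3.8) give $\gamma(\lambda')=\gamma(\lambda)$, hence $\lambda'=\lambda$. By (2.7), the Higgs frequencies then satisfy $\omega_j^2-\tau_j=m'^2>0$ for every $j$. For $\mu>0$ this contradicts (3.9). For $\mu=0$ it gives $m'=m$.

Together with (3.4), this proves our main result.

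**Theorem.** *Let $M$ be a smooth, compact, connected, oriented Riemannian manifold with nonempty boundary and dimension $D\ge2$. Let $m,m'>0$ and $\lambda,\lambda',\mu\ge0$. The Higgs model $(m,\lambda,\mu)$ is equivalent to the massive vector meson model $(m',\lambda')$ if and only if*

$$
\mu=0,\qquad\lambda'=\lambda,\qquad m'=m .
$$

*When these conditions hold, the local canonical transformation (3.4) implements the equivalence.*

On surfaces, which include the disc of [1], the second vector meson parameter $\nu$ does not help. If $\lambda',\nu>0$, the vector meson levels are discrete with finite multiplicities, which excludes $\lambda=0$. The bound (2.9) is incompatible with (2.5) and (3.8), which excludes $\lambda>0$. If $\lambda'=0$, the transformation (2.8) returns us to the theorem. So *for $D=2$, equivalence with the vector meson model $(m',\lambda',\nu)$ holds if and only if $\mu=0$, $m'=m$, and $(\lambda',\nu)$ equals $(\lambda,0)$ or $(0,\lambda)$.* For $D\ge3$ the same argument excludes $\lambda',\nu>0$. We have not settled the case $D\ge3$, $\lambda'=0<\nu$, which lies outside the family considered in [1].

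The obstruction to equivalence is thus the boundary value of the Higgs phase, which the Gauss law cannot remove. For $\lambda=0$, freeing it closes the mass gap. For $\lambda>0$ its effect is less visible. By (3.12), a disc with small $\mu$ has no modes below $m$, and by (3.8) it has the same leading density of states as the vector meson model. The estimate (3.9) shows that the two theories differ nonetheless, for every $\mu>0$.
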